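\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}}

\title{Circular spherical divisors in symplectic 4-manifolds with $b^+=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a circular spherical divisor which is not negative definite embeds in a closed symplectic 4-manifold with $b^+=1$ if and only if it is anti-canonical. This settles a conjecture of Li, Mak and Min. We prove the same for negative definite divisors of charge at most $4$ or length at most $12$, and reduce the problem in each higher charge to finitely many divisors. Its algebraic analogue fails in characteristic two at charge $5$. We also give a sharp lower bound for $b^+$ of any closed symplectic 4-manifold containing a negative semi-definite divisor.
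\end{abstract}

\tableofcontents

\section{Introduction}

Anti-canonical cycles on rational surfaces govern the smoothability of cusp singularities (\cite{Lo}, \cite{GHK}, \cite{En}). Their symplectic counterparts were introduced by Li and Mak in \cite{LM}. In \cite[Theorem 1.3]{LMM}, Li, Mak and Min showed that for a cycle of spheres $D$ with $b^+(D)\ge1$, symplectic embeddability, rational embeddability, the anti-canonical property and rigidity all coincide. They also showed that every cycle with $b^+(D)=0$ is symplectically embeddable and none is rigid. So only one of their equivalences can survive in that range.

\begin{question}\label{q}
Is every rationally embeddable circular spherical divisor anti-canonical?
\end{question}

For strictly negative semi-definite divisors a positive answer is Conjecture 4.5 of \cite{LMM}, and for negative definite divisors this is Question 4.9 there. We prove the conjecture in a stronger form. In the negative definite case our answer is partial: we settle a range of cases, and reduce the others to a finite problem in each charge.

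\subsection{Embeddability and anti-canonical divisors}

A \textbf{circular spherical divisor}, or cycle, $D=C_1\cup\dots\cup C_r$ consists of spheres meeting positively and transversally in a cyclic pattern. It is determined by the sequence $(s_1,\dots,s_r)$ with $s_i=C_i^2$. Definiteness and $b^+(D)$ refer to its intersection matrix $Q_D$. The \textbf{charge} of $D$ is
\[q(D)=12-D^2-r(D),\]
where $r(D)=r$ is the length. We call $D$ \textbf{rationally embeddable} if it embeds symplectically in a symplectic rational surface $(X,\omega)$. If this can be done with $[D]=-K$, where $K$ is the canonical class, then $D$ is \textbf{anti-canonical} and $(X,\omega,D)$ is a \textbf{symplectic Looijenga pair}. The cycle of $n$ spheres of square $-2$ is denoted by $D_n$.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $D$ be a circular spherical divisor satisfying at least one of the conditions
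\[
\text{\rm (a) $D$ is not negative definite,}\qquad
\text{\rm (b) }q(D)\le4,\qquad
\text{\rm (c) }r(D)\le12,\qquad
\text{\rm (d) }D^2\ge-5 .
\]
Then the following are equivalent:
\begin{enumerate}[\indent$(1)$]
\item $D$ embeds symplectically in a closed symplectic 4-manifold with $b^+=1$;
\item $D$ is rationally embeddable;
\item $D$ is anti-canonical.
\end{enumerate}
In particular, $D_n$ is rationally embeddable if and only if $n\le9$.
\end{theorem}

The obstructions to rational embeddings found in \cite{LMM} for $b^+(D)=0$ apply only to rational surfaces with $b_2\le10$. The next one applies to every closed symplectic 4-manifold.

\begin{theorem}\label{thm:charge}
If a circular spherical divisor with $b^+(D)=0$ embeds symplectically in a closed symplectic 4-manifold $X$, then
\[q(D)\ge 8-5b^+(X).\]
This is sharp for every odd $b\ge1$: the divisor $D_n$ embeds in a closed symplectic 4-manifold with $b^+=b$ if and only if $n\le5b+4$.
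\end{theorem}

For instance, the divisors $(-2,\dots,-2,-3)$ of length at least $11$ in \cite[Example 4.8]{LMM} are not rationally embeddable.

\subsection{Minimal models and negative definite divisors}

The following description of all rational embeddings takes the place of rigidity when $b^+(D)=0$. The blow-ups involved are recalled in Section \ref{sec:blowup}, where we also allow a nodal sphere as a cycle of length one.

\begin{theorem}\label{thm:models}
Every symplectic embedding of a cycle in a symplectic rational surface is obtained by toric, non-toric and exterior blow-ups from a pair $(X,\omega,D)$ of one of three types:
\begin{enumerate}[\indent\rm(I)]
\item a symplectic Looijenga pair;
\item $X\cong\CP^2\#9\CPb^2$, $D=D_n$ with $n\le9$, and $[D]=-mK$ with $m\ge2$;
\item $D$ is negative definite with no exceptional component, and $k=(K+[D])^2$ satisfies $1\le k\le q(D)-3$ and $-D^2\le4k$.
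\end{enumerate}
\end{theorem}

All three types occur (Example \ref{ex:types}). One consequence is that negative definite divisors of charge $3$ are rigid among rational surfaces (Corollary \ref{cor:rigid}). For arbitrary charge we obtain the following.

\begin{theorem}\label{thm:finite}
Let $D$ be a rationally embeddable negative definite circular spherical divisor.
\begin{enumerate}[\indent$(1)$]
\item In some symplectic rational surface there are homology classes with intersection matrix $Q_D$ and sum $-K$.
\item If $D$ is not anti-canonical, then it is obtained by toric and non-toric blow-ups from a rationally embeddable divisor $D'$ which is not anti-canonical, has all self-intersections at most $-2$, and satisfies
\[13\le r(D')\le3q(D),\qquad 6\le-D'^2\le4q(D)-12.\]
\end{enumerate}
In particular, in each charge Question \ref{q} reduces to finitely many divisors.
\end{theorem}

We do not know whether any such $D'$ exists. The proof of Theorem \ref{thm:main} uses only arguments that are also valid for rational surfaces in positive characteristic. For such arguments the bound in (b) is the best possible.

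\begin{prop}\label{prop:fano}
The divisor $(-3,-2,-3,-2,\dots,-3,-2)$ of length $14$ has charge $5$ and is not anti-canonical. It is realized by smooth rational curves on a smooth projective rational surface in characteristic two.
\end{prop}

\begin{remark}
The use of the adjoint class of a symplectic surface of positive genus goes back to Ohta--Ono \cite{OO} and Li--Zhang \cite{LZ}. The latter proved that its square is non-negative for maximal surfaces, a fact used in \cite{LMM}. Li and Ning \cite{LN} studied blow-downs of symplectic divisors whose adjoint class has negative area. We work with curves that are holomorphic together with the unsmoothed cycle, and we also use the second adjoint $2K+[D]$. This is a classical device for curves on complex rational surfaces (\cite{KM}). Complex pairs of type (III) with $k=1$ belong to the study of Gorenstein stable surfaces in \cite{FPR}. The anti-canonical cycles in Lemma \ref{lem:table} are known from the work of Friedman and Miranda \cite{FM}; we include a construction to make the list easy to check.
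\end{remark}

\section{Combinatorics of circular spherical divisors}

In Section \ref{sec:blowup} we recall the blow-up operations and encode a negative semi-definite cycle by marks on a circle. In Section \ref{sec:short} we show that short cycles with enough marks are anti-canonical.

\subsection{Blow-ups and marks}\label{sec:blowup}

A \textbf{pair} $(X,\omega,D)$ is a closed connected symplectic 4-manifold with a symplectically embedded cycle. After a small isotopy we assume that all intersections are $\omega$-orthogonal (\cite{Go}). A blow-up is \textbf{toric} if it is centered at a node of $D$; the exceptional sphere is then added to the cycle. It is \textbf{non-toric} if it is centered at a smooth point of $D$, and \textbf{exterior} if it is centered away from $D$. In these two cases we keep only the proper transform of $D$.

So that every exceptional component can be blown down, we admit a sphere with one positive node as a cycle of length one. The one of square $0$ is denoted by $D_1$. Its toric blow-up is $(-1,-4)$.

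We use the following facts from \cite[Sections 2.2, 3 and 4.1]{LMM}. Toric blow-ups and blow-downs preserve $q(D)$, $b^+(D)$, the nullity of $Q_D$ and the anti-canonical property. A non-toric blow-up raises $q(D)$ by one and takes anti-canonical cycles to anti-canonical cycles. It also takes negative semi-definite cycles to negative definite ones. Both kinds of blow-up lower $D^2$ by one. Finally, $D_n$ is anti-canonical if and only if $n\le9$.

\begin{definition}
A cycle is \textbf{marked} if $K\cdot C_i\ge0$ for all $i$. This means $s_i\le-2$ for all $i$ when $r\ge2$, and $s_1\le0$ when $r=1$. We place $K\cdot C_i$ marks on $C_i$, and regard $D$ as a multiset of points in $\ZZ/r$. The numbers of nodes between consecutive marks are the \textbf{gaps} of $D$.
\end{definition}

The number of marks is $p=-D^2$, so $q(D)=12+p-r$. Adding a mark is a non-toric blow-up. A marked cycle is negative definite if $p>0$. If $p=0$ it is $D_r$, which is negative semi-definite with kernel spanned by $\sum C_i$. Every cycle with $b^+=0$ is turned into a marked one by toric blow-downs.

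\begin{lemma}\label{lem:rank}
If $(X,\omega,D)$ is a pair with $D$ marked, then $r(D)\le b^-(X)$.
\end{lemma}
\begin{proof}
A linear relation among the classes $[C_i]$ lies in the kernel of $Q_D$. Since $[D]$ has positive area, there is no such relation. So these classes span a negative semi-definite subspace of dimension $r(D)$.
\end{proof}

\subsection{Anti-canonical divisors of length at most twelve}\label{sec:short}

Going once around a marked cycle, write $u$ for each mark and $v$ for each node. Let $\mathcal W$ be the smallest set of words that contains $v^2$ and is closed under $w\mapsto uwv$ and $w\mapsto vwu$.

\begin{lemma}\label{lem:table}
For $w_1,w_2,w_3\in\mathcal W$, the marked cycle with word $w_1vw_2vw_3v$ is anti-canonical. In particular, the cycles with the gaps listed below are anti-canonical. Words $w_i$ that are not shown equal $v^2$.
\[
\begin{array}{c|l|l||c|l|l}
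r&w_i&\text{gaps}&r&w_i&\text{gaps}\\ \hline
10&uv^3&(10)&12&uv^4u^2v&(4,0,8)\\
11&u^2v^4&(0,11)&12&v^4u^2,\ uv^3&(0,1,11)\\
11&v^3u,\ uv^3&(1,10)&12&u^2v^4,\ uv^3&(0,5,7)\\
11&uv^3uv&(3,8)&12&uv^3uv,\ uv^3&(3,2,7)\\
11&uv^3,\ uv^3&(4,7)&12&uv^3uv,\ v^3u&(3,5,4)\\
12&u^3v^5&(0,0,12)&12&uv^3,\ uv^3,\ uv^3&(4,4,4)\\
12&u^2v^3uv^2&(0,3,9)&12&v^3u,\ uv^3,\ uv^3&(1,4,7)\\
12&uvuv^3uv&(1,3,8)&&&
\end{array}
\]
\end{lemma}
\begin{proof}
Six toric blow-ups turn a triangle of lines in $\CP^2$ into the cycle in which $(-1,-2,-2)$ is repeated three times. Call its three $(-1)$-spheres tips. Perform any sequence of toric blow-ups at nodes lying on tips, each new exceptional sphere replacing the old tip. Finish with one non-toric blow-up on each tip. The result is anti-canonical.

With no toric blow-ups we get $v^2\,v\,v^2\,v\,v^2\,v$, where each $v^2$ records the two nodes on a tip. A toric blow-up replaces this $v^2$ by $u\,v^2\,v$ or by $v\,v^2\,u$, with the new tip in the middle. This produces all the stated words.
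\end{proof}

\begin{prop}\label{prop:short}
A marked cycle $D$ of length $r$ with $p$ marks is anti-canonical in each of the following cases:
\begin{enumerate}[\indent$(1)$]
\item $r\le9$, or $r=10$ and $p\ge1$;
\item $r=11$ and $p\ge3$;
\item $r=12$ and $p\ge5$;
\item $r=12$, $p=4$, and $|\det Q_D|$ is a perfect square.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to find a subset of the marks that defines an anti-canonical cycle. This gives (1) at once.

For (2), suppose no two marks are at distance $0,1,3$ or $4$ in $\ZZ/11$. Then any three marks have gaps in $\{2,5,6,9\}$. No three such numbers add up to $11$, so Lemma \ref{lem:table} applies.

Now let $r=12$ and $p\ge4$, and suppose $D$ is not anti-canonical. By Lemma \ref{lem:table}, any three marks have, in some order, one of the remaining nine triples of gaps:
\begin{gather*}
(0,2,10),\ (0,6,6),\ (1,1,10),\ (1,2,9),\ (1,5,6),\\
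(2,2,8),\ (2,4,6),\ (2,5,5),\ (3,3,6).
\end{gather*}
Let $\delta\le3$ be the least distance between two marks, and put these two at $0$ and $\delta$. The list above gives the possible positions of one further mark, and of two further marks:
\[
\begin{array}{c|l|l}
\delta&\text{one further mark}&\text{two further marks}\\ \hline
0&2,6,10&\text{any two of these, possibly equal}\\
1&2,3,6,7,10,11&\{2,3\},\{2,7\},\{2,11\},\{6,7\},\{6,11\},\{10,11\}\\
2&4,6,7,8,10&\{4,6\},\{6,8\},\{8,10\},\{4,10\}\\
3&6,9&\{6,9\}
\end{array}
\]
There cannot be three further marks. For $\delta\ge1$, the pairs in the last column form a graph without triangles. For $\delta=0$, the positions $2,6,10$ have gaps $(4,4,4)$, so two of the three marks would share a position $z$. The third would then lie in $\{2,6,10\}\cap(z+\{2,6,10\})$, which is empty. This proves (3).

Suppose $p=4$, with gaps $(x_1,\dots,x_4)$, and set $b_i=x_i+2$. The dual cycle of $D$ is $(-b_1,\dots,-b_4)$. The plumbings of dual cycles have the same boundary up to orientation (\cite{Ne}), and the torsion in the first homology of that boundary has order $|\det Q_D|$. Hence
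\[|\det Q_D|=b_1b_2b_3b_4-(b_1+b_3)(b_2+b_4).\]
Up to symmetry, the table leaves ten gap sequences, with the following determinants:
\[
\begin{array}{ccccc}
(0,2,0,10)&(0,6,0,6)&(0,2,4,6)&(0,2,8,2)&(1,1,1,9)\\
128&192&288&224&213\\[4pt]
(1,1,5,5)&(1,5,1,5)&(2,2,2,6)&(2,4,2,4)&(3,3,3,3)\\
341&357&416&480&525
\end{array}
\]
None is a square, which proves (4).
\end{proof}

\section{Adjoint classes and log minimal pairs}

This section contains the main estimate, Proposition \ref{prop:key}, and the proof of Theorem \ref{thm:models}. We identify homology with cohomology and work modulo torsion. For a pair $(X,\omega,D)$ we write
\[L=K+[D],\qquad M=2K+[D],\qquad k=L^2,\qquad p=-D^2 .\]
By adjunction, $L\cdot C_i=0$ for every $i$. Since $K=L-[D]$ and $M=2L-[D]$, it follows that
\begin{equation}\label{eq:numbers}
K^2=k-p,\qquad M^2=4k-p,\qquad K\cdot M=2k-p,\qquad L\cdot M=2k .
\end{equation}

\subsection{Pseudo-holomorphic curves}

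Fix an $\omega$-compatible almost complex structure $J$ for which $D$ is holomorphic. It need not be generic. A \textbf{curve} is the image of a simple $J$-holomorphic map from a closed connected surface. A class is \textbf{effective} if it is a sum of classes of curves, possibly the empty sum. It is \textbf{nef} if it pairs non-negatively with every curve.

Distinct curves intersect non-negatively. So an effective class pairs non-negatively with every curve of non-negative square. A curve $A$ satisfies $A^2+K\cdot A\ge-2$, with equality only for an embedded sphere. So a curve with $A^2<0$ and $K\cdot A<0$ is an exceptional sphere.

We need the following standard consequences of Taubes' theorem and the wall-crossing formula.

\begin{lemma}[\cite{Ta}, \cite{LL1}, \cite{LL2}; cf.\ {\cite[Section 3.1]{LZ}}, {\cite[Section 2.2]{LN}}]\label{lem:SW}
Every exceptional class is effective. Moreover:
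\begin{enumerate}[\indent$(1)$]
\item if $X$ is rational, $A^2-K\cdot A\ge0$ and $[\omega]\cdot(K-A)<0$, then $A$ is effective;
\item if $X$ is neither rational nor ruled, then $2K$ is effective.
\end{enumerate}
\end{lemma}

The ambient manifolds not covered by this lemma do not occur.

\begin{lemma}\label{lem:ruled}
An irrational ruled symplectic 4-manifold contains no symplectic cycle.
\end{lemma}
\begin{proof}
Let $F$ be the fiber class and $E_i$ the classes of the blow-ups. The classes $E_i$ and $F-E_i$ have positive area. A sphere maps to the base with degree zero, so a cycle would have class $[D]=aF-\sum m_iE_i$. The equation $L\cdot[D]=0$ gives $2a=-\sum m_i(m_i-1)$. Therefore
\[-[D]=\sum_i\left(\frac{m_i(m_i+1)}2\,E_i+\frac{m_i(m_i-1)}2\,(F-E_i)\right).\]
All coefficients are non-negative, contradicting $[\omega]\cdot[D]>0$.
\end{proof}

\subsection{Log minimal pairs}

\begin{definition}
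A pair is \textbf{log minimal} if no symplectic exceptional sphere is a component of $D$, is disjoint from $D$, or meets $D$ exactly once, positively and transversally, at a smooth point.
\end{definition}

A sphere of one of these three kinds gives a toric, exterior or non-toric blow-down of the pair (see \cite[Section 2.1]{LN}). Each blow-down lowers $b_2$. So every pair is obtained by blow-ups from a log minimal pair $(X',\omega',D')$, which we call a \textbf{log minimal model}. We have $b^+(X')=b^+(X)$, and $X'$ is rational exactly when $X$ is. Also
\begin{equation}\label{eq:monotone}
q(D')\le q(D),\qquad r(D')\le r(D),\qquad -D'^2\le-D^2 .
\end{equation}

\begin{prop}\label{prop:key}
Let $(X,\omega,D)$ be log minimal. Then either $X$ is rational and $L=0$, or the following hold:
\begin{enumerate}[\indent$(1)$]
\item $D$ is marked, and $L$ and $M$ are nef;
\item $0\le p\le4k$, and $p\le2k$ if $X$ is not rational;
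\item $r(D)\le b^-(X)=4-4b_1(X)+5b^+(X)+p-k$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{lem:ruled}, $X$ is either rational, or neither rational nor ruled. In the rational case assume $L\ne0$.

\textbf{Step 1: negative curves.} Let $A$ be a curve with $A^2<0$ that is not a component of $D$. Then $[D]\cdot A\ge0$. If $K\cdot A<0$, then $A$ is an exceptional sphere, and log minimality forces $[D]\cdot A\ge2$. In either case $L\cdot A\ge0$ and $M\cdot A\ge0$.

\textbf{Step 2: $L$ is nef and $k\ge0$.} If $X$ is rational, then $L$ is effective by Lemma \ref{lem:SW}(1). Indeed $L^2-K\cdot L=L\cdot[D]=0$, and $K-L=-[D]$ has negative area. Otherwise $2L=2K+2[D]$ is effective by Lemma \ref{lem:SW}(2). So $L$ pairs non-negatively with curves of non-negative square. It is orthogonal to the components of $D$, and Step 1 covers all other curves. Hence $L$ is nef. As $2L$ is effective, $k\ge0$.

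\textbf{Step 3: $D$ is marked.} If $X$ is not rational, then $2K$ is effective, so a curve with $K\cdot A<0$ has $A^2<0$ and is an exceptional sphere. No component of $D$ is one.

Suppose $X$ is rational. Since $b^+(X)=1$, $L\neq0$ and $L^2\ge0$, the light cone lemma shows that $L^\perp$ is negative semi-definite and that its null vectors are multiples of $L$. Thus $C_i^2\le0$ for all $i$, which is enough if $r=1$. If $r\ge2$, no $[C_i]$ is a multiple of $L$, because $C_i\cdot C_{i+1}>0=L\cdot C_{i+1}$. So $C_i^2<0$, and $C_i^2\neq-1$ by log minimality.

\textbf{Step 4: $M$ is nef and $M^2\ge0$.} If $X$ is rational, then $M^2-K\cdot M=L\cdot M=2k\ge0$. Also $K-M=-L$ has negative area, since $L$ is effective and non-zero. So $M$ is effective by Lemma \ref{lem:SW}(1). Otherwise $M=2K+[D]$ is effective by Lemma \ref{lem:SW}(2). By Step 3 we have $M\cdot C_i=K\cdot C_i\ge0$. As in Step 2, it follows that $M$ is nef and $M^2\ge0$. If $X$ is not rational, we also get $K\cdot M\ge0$.

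This proves (1), and (2) follows from \eqref{eq:numbers}. Finally, (3) follows from Lemma \ref{lem:rank} and
\[k-p=K^2=2\chi+3\sigma=4-4b_1+5b^+-b^-.\qedhere\]
\end{proof}

When $b^+(X)=1$, the inequality in (3) gives
\begin{equation}\label{eq:length}
r(D)\le9+p-k,\qquad\text{that is,}\qquad q(D)\ge k+3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:models}]
Pass to a log minimal model $(X,\omega,D)$. If $L=0$, it is of type (I). Otherwise Proposition \ref{prop:key} applies.

If $k\ge1$, then $L^\perp$ is negative definite and contains the non-zero class $[D]$. So $p>0$ and $D$ is negative definite. The pair is of type (III) by \eqref{eq:length}.

If $k=0$, then $p=0$, so $D=D_n$, and $n\le9$ by \eqref{eq:length}. We have $K^2=0$, so $X\cong\CP^2\#9\CPb^2$. Since $K^2=K\cdot[D]=[D]^2=0$, the light cone lemma gives $[D]=-mK$. For an exceptional class $E$, the number $m-1=L\cdot E$ is a non-negative integer, because $L$ is nef. It is non-zero because $L\ne0$. So the pair is of type (II).
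\end{proof}

\begin{example}\label{ex:types}
Take a rational elliptic surface with a fiber of type $I_n$, $n\le9$. A logarithmic transformation of order $m\ge2$ on a smooth fiber gives a Halphen surface, which is rational and has fiber class $-mK$ (\cite{CD}). This realizes type (II) for all $m$ and $n$.

For type (III), take seven general lines in $\CP^2$. Keep seven nodes that join them in a cycle, and blow up the other fourteen. Then $D=(-3,\dots,-3)$, $L=4H-\sum E_i$ and $k=2$.
\end{example}

\section{Embeddability and rigidity when $b^+(D)=0$}

We now combine the two preceding sections. Theorems \ref{thm:main} and \ref{thm:charge} are proved in Sections \ref{sec:main} and \ref{sec:charge}. Section \ref{sec:negdef} deals with rigidity and with Theorem \ref{thm:finite}.

\subsection{Embeddable divisors are anti-canonical}\label{sec:main}

\begin{lemma}\label{lem:twelve}
Let $(X,\omega,D)$ be log minimal with $b^+(X)=1$ and $L\neq0$. If $r(D)\le12$, then $D$ is anti-canonical. The condition $r(D)\le12$ holds whenever $p\le5$ or $q(D)\le4$.
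\end{lemma}
\begin{proof}
By Proposition \ref{prop:key}, $D$ is marked and $k\ge p/4$. If $p\le5$, then \eqref{eq:length} gives $r\le9+p-\lceil p/4\rceil\le12$. If $q(D)\le4$, then $k\le1$ by \eqref{eq:length}, so $p\le4$. This proves the last assertion.

Suppose $r\le12$. If $p=0$, then $r\le9$ and $D=D_r$ is anti-canonical. If $p>0$, then $k\ge1$, so $p\ge r-8$ by \eqref{eq:length}. Parts (1)--(3) of Proposition \ref{prop:short} now apply unless $r=12$ and $p=4$.

In that case $k=1$. Since $p>2k$, the manifold $X$ is rational, and $b_2(X)=10-K^2=13$. As $L^2=1$, the lattice $L^\perp$ is unimodular of rank $12$. The twelve components of $D$ span a sublattice of finite index, and $|\det Q_D|$ is the square of that index. So Proposition \ref{prop:short}(4) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only (1)$\Rightarrow$(3) needs proof. Let $(X',\omega',D')$ be a log minimal model of an embedding with $b^+=1$. It is enough to show that $D'$ is anti-canonical, since $D$ is obtained from it by toric and non-toric blow-ups.

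This is clear if $X'$ is rational and $L=0$. Otherwise $D'$ is marked. In case (a), $D'$ cannot be negative definite, so it has no marks. In cases (b), (c) and (d), it inherits the assumed inequality by \eqref{eq:monotone}. In every case Lemma \ref{lem:twelve} shows that $D'$ is anti-canonical.
\end{proof}

\subsection{The charge inequality}\label{sec:charge}

\begin{proof}[Proof of Theorem \ref{thm:charge}]
Let $(X',\omega',D')$ be a log minimal model. In the second alternative of Proposition \ref{prop:key},
\[q(D)\ge q(D')=12+p-r(D')\ge8+4b_1(X')-5b^+(X')+k\ge8-5b^+(X).\]

In the first alternative, $b^+(X)=1$ and $D$ is anti-canonical. Toric blow-downs turn $D$ into a marked anti-canonical cycle $D''$ of the same charge. A Looijenga pair with divisor $D''$ has $b^-=9-D''^2$. Lemma \ref{lem:rank} then gives $q(D'')\ge3$, as required.

Since $q(D_n)=12-n$, an embedding of $D_n$ forces $n\le5b^+(X)+4$. For the converse, let $b=2m-1$. Shioda \cite{Sh} constructed an elliptic surface over $\CP^1$ whose singular fibers are one of type $I_{10m-1}$ and $2m+1$ of type $I_1$. It has Euler number $12m$, hence $b^+=2m-1$, and it contains $D_{10m-1}=D_{5b+4}$. Smoothing nodes gives every shorter $D_n$, as in \cite[Lemma 4.2]{LMM}.
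\end{proof}

\subsection{Rigidity and the remaining negative definite cases}\label{sec:negdef}

\begin{cor}\label{cor:rigid}
Let $D$ be a circular spherical divisor in a symplectic rational surface $(X,\omega)$, with $X-D$ minimal.
\begin{enumerate}[\indent$(1)$]
\item If $D$ is strictly negative semi-definite, then $(X,\omega,D)$ is a symplectic Looijenga pair, or is obtained by toric blow-ups from a pair of type {\rm(II)}.
\item If $D$ is negative definite and $q(D)=3$, then $(X,\omega,D)$ is a symplectic Looijenga pair.
\end{enumerate}
\end{cor}
\begin{proof}
An exterior blow-up in Theorem \ref{thm:models} would give an exceptional class of $X$ orthogonal to every $C_i$. By \cite[Theorem 1.2.7]{MO}, such a class is represented by an exceptional sphere in $X-D$. So only toric and non-toric blow-ups occur, and they preserve the condition $L=0$.

In (1), type (III) is excluded, and so is any non-toric blow-up of type (II), because both are negative definite. In (2), type (III) has charge at least $4$. Type (II) has charge at least $3$, and needs a non-toric blow-up to become negative definite, so it also leads to charge at least $4$.
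\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Both statements are clear if $D$ is anti-canonical. Otherwise let $(X',\omega',D')$ be a log minimal model of a rational embedding. Then $D'$ is not anti-canonical, so the model is of type (III).

Lemma \ref{lem:twelve} gives $r(D')\ge13$ and $p\ge6$. By \eqref{eq:length} and \eqref{eq:monotone}, $k\le q(D)-3$. Hence $p\le4k\le4q(D)-12$ and $r(D')\le9+3k\le3q(D)$. This proves (2).

For (1), blow up $X'$ at $k$ points away from $D'$, with exceptional classes $E_1,\dots,E_k$. The class $\tilde L=L+\sum E_j$ has square zero and is orthogonal to every component $C_i'$ of $D'$. So the classes
\[[C_1']-\tilde L,\quad [C_2'],\quad\dots,\quad[C_r']\]
have intersection matrix $Q_{D'}$. Their sum is $-K-\sum E_j$, the negative of the new canonical class. Now perform on these classes the toric and non-toric blow-ups that lead from $D'$ to $D$. Each one keeps the sum anti-canonical.
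\end{proof}

\section{An example in characteristic two}

The proofs of Proposition \ref{prop:key} and Lemma \ref{lem:twelve} apply to a cycle of rational curves on a smooth projective rational surface over any algebraically closed field. One replaces $[\omega]$ by an ample class and Lemma \ref{lem:SW}(1) by the Riemann--Roch theorem. In this section we show that the conclusion of Theorem \ref{thm:main} fails in that setting at charge $5$.

\begin{proof}[Proof of Proposition \ref{prop:fano}]
Let $D$ be the stated divisor. Label the $\mathbb F_2$-points of the plane by $z_i$, $i\in\ZZ/7$, so that the $\mathbb F_2$-lines are $\ell_i=\{z_i,z_{i+1},z_{i+3}\}$. Blow up the $z_i$, with exceptional curves $E_i$, and then the seven points $\ell_i\cap E_{i+3}$. The proper transforms $E_0,\ell_0,E_1,\ell_1,\dots,E_6,\ell_6$ form a cycle with $E_i^2=-2$ and $\ell_i^2=-3$. Its charge is $12+7-14=5$.

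Suppose that $D$ is anti-canonical. By \cite[Section 3.1]{LMM}, it comes from one of
\[(1,4),\quad(1,1,1),\quad(x,4-x),\quad(x,0,2-x),\quad(x,0,-x,0)\]
by toric blow-ups followed by non-toric ones. One toric blow-up turns the first three into $(3,0,-1)$, $(1,0,-1,0)$, and a non-toric blow-up of $(x-1,0,3-x)$, respectively. Blowing up the node between the first and third components of $(x,0,2-x)$ gives a non-toric blow-up of $(x-1,0,1-x,0)$. Non-toric blow-ups can always be postponed. So $D$ comes by non-toric blow-ups from a cycle $D^0$ of length $14$, which is an iterated toric blow-up either of $(x,0,-x,0)$, or of $(x,0,2-x)$ with that node untouched.

Give each component $C$ of $D^0$ the weight $a(C)=-C^2$. Comparing with $D$, we see that
\begin{equation}\label{eq:parity}
\text{all weights are at most $3$, and components of weight $3$ are at even distance.}
\end{equation}
Let $S,S'$ be the proper transforms of the first and third components. The other twelve components form one or two chains lying over the $0$-spheres, which we call fibers. A component of a fiber is \emph{simple} if it is the original $0$-sphere or was created at a node on $S$ or $S'$. With two fibers there are $a(S)+a(S')+2$ simple components. With one fiber there are $a(S)+a(S')+3$, and $S,S'$ are adjacent. In both cases there are at most $8$, so at least four components of the fibers are not simple.

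A fiber with $\rho\ge2$ simple components is obtained from the chain with weights $(1,2,\dots,2,1)$ of length $\rho$ by blowing up internal nodes. Note that two adjacent components of weight $3$ cannot be separated without violating \eqref{eq:parity}.

Let $\rho\ge3$. A second blow-up over a node of this chain gives a weight $4$ or the weights $(3,1,2,3)$, and the latter can only be blown up further to $(3,2,1,3,3)$. So each node is blown up at most once. Blowing up two nodes at distance one or two gives a weight $4$ or adjacent weights $3$. Hence the fiber has at most $(\rho+1)/3$ non-simple components.

For $\rho=2$, condition \eqref{eq:parity} leaves only $(1,1)$, $(2,1,2)$, $(3,1,2,2)$ and $(3,1,3,1,3)$, up to reversal. The bound $(\rho+1)/3$ holds for the first two, and it holds for $\rho=1$. Since $(8+2)/3<4$, one fiber must be $(3,1,2,2)$ or $(3,1,3,1,3)$, and there is a second fiber.

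In the first case, one of $S,S'$ has weight at most $2$. The second fiber then has $\rho\le5$ and length at most $7$. In the second case, both have weight at most $2$, and the second fiber has $\rho\le4$ and length at most $5$. Either way the fibers have fewer than twelve components, a contradiction.
\end{proof}

\begin{remark}
The Fano plane has no symplectic realization in $\CP^2$, by a branched cover argument of Ruberman and Starkston \cite{RS}. So this construction does not give a negative answer to Question \ref{q}. It does show that a positive answer in charge $5$ must use more than intersection numbers and the effectivity in Lemma \ref{lem:SW}. Question \ref{q} remains open for negative definite divisors satisfying all of $q(D)\ge5$, $r(D)\ge13$ and $D^2\le-6$.
\end{remark}

\end{document}
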